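\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\wC}{\widetilde C}
\newcommand{\oR}{\overline R_g}
\newcommand{\Avor}{\overline A^{\rm Vor}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{center}
{\bf\Large Degenerations of Prym Varieties over the Integers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} {\footnotesize
Alexeev, Birkenhake and Hulek determined the indeterminacy locus of the Prym map in characteristic different from $2$. We determine it over $\ZZ$ and in characteristic $2$, for every genus $g\ge2$. At the prime $2$ an \'etale double cover can specialize to an inseparable cover, which carries a differential $\omega$. The Prym map is regular at such a cover if and only if $\omega$ vanishes at no node and has divisor $2D$ with $D$ reduced and $h^0(D)=1$. The limit is then the $(g-1)$-st power of the supersingular elliptic curve. This criterion holds for every compactification of $A_{g-1}$, and for $g\ge3$ it fails for some covers of smooth curves. At all other points the dicing condition remains the answer.}

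\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

An \'etale double cover of a smooth curve of genus $g$ has a principally polarized Prym variety, and this defines the Prym map $R_g\to A_{g-1}$. Friedman and Smith \cite{FS} found that, in contrast to the Torelli map, it does not extend to the natural compactifications. Alexeev, Birkenhake and Hulek \cite[Theorem 3.2]{ABH} showed that the map from Beauville's space $\oR$ \cite{B} to the second Voronoi compactification $\Avor_{g-1}$ is regular at a cover exactly when its dual graph satisfies a dicing condition $(*)$. Vologodsky \cite{V} identified the covers violating $(*)$ with the degenerations of Friedman--Smith covers having at least four nodes. Other toroidal compactifications were treated in \cite{CGHL}, and Zakharov \cite{Z} has resolved the map in genus $4$. None of these results covers characteristic $2$.

The Prym map itself exists over $\ZZ$, by work of Achter and Casalaina-Martin \cite{AC}; see also Ciurca \cite{Ci}. It is therefore natural to ask for its indeterminacy locus with no restriction on the characteristic. At the prime $2$ the dual graph cannot answer this question. A cover can degenerate while the base curve stays smooth, by becoming a torsor under $\mu_2$ or $\alpha_2$. Such a torsor determines a differential $\omega$ whose divisor has the form $2D$.

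Our main result (Theorem \ref{main}) gives the whole indeterminacy locus, both over $\ZZ$ and over a field of any characteristic. At a separable cover the criterion is still $(*)$, and the proof is the usual one. The new case is that of an inseparable cover. There the Prym map is regular if and only if $\omega$ vanishes at no node and the linear system $|D|$ consists of a single reduced divisor. This criterion is the same for all compactifications of $A_{g-1}$, including Satake's. It produces additional indeterminacy, of pure codimension $2$, which for $g\ge3$ meets the locus of smooth base curves.

We use several earlier ideas. Our integral model imitates the Deligne--Rapoport model of $X_0(2)$ \cite{DR} and uses the twisted curves of \cite{AOV}. A different one is constructed in \cite{AR}. The differential attached to an inseparable reduction, and the role of its zeros in semistable reduction, are familiar from the work of Raynaud \cite{R} and Sa\"idi \cite{S}. Deformations of such torsors are studied in \cite{W}. Knowing the stable limit of the covering curve is, however, not enough for our purpose. It gives the limit of the Prym varieties only up to an inseparable isogeny, and such isogenies move in families \cite{MB}. We control this isogeny by a leading term of the Abel--Prym map, and this is where $h^0(D)$ enters.

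In Section 1 we construct $\oR$ and study inseparable covers. Section 2 recalls the facts about limits that we need and treats separable covers. In Section 3 we compute the limits of Prym varieties at inseparable covers and prove the main theorem. Section 4 contains examples. In one of them a single cover of a smooth curve has a $\PP^1$ of limits, all of which are abelian varieties.

\section{Double covers over the integers}
\subsection{Construction of $\oR$}

Throughout, $g\ge2$ and $n=g-1$. The base ring $\Lambda$ is either $\ZZ$ or an algebraically closed field of any characteristic.

By a \emph{twisted curve} $\cC$ we mean one in the sense of \cite{AOV} whose coarse curve $C$ is stable of genus $g$ and whose nodes all have stabilizer $\mu_2$. We use the following facts from \cite[\S2 and Appendix A]{AOV}. These curves form a proper algebraic stack with finite inertia. Over a small \'etale neighbourhood $B\to\overline{\mathcal M}_g$ of a curve with $\delta$ nodes this stack is $[B'/\mu_2^\delta]$, where $B'$ is obtained by adjoining square roots $\sigma_1,\dots,\sigma_\delta$ of the smoothing parameters. The Picard space $\Pic_\cC$ is smooth. Its degree zero part contains all torsion, and is an extension of a quasi-finite \'etale group by the semiabelian scheme $JC$.

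\begin{lemma}\label{finite}
The group $K=\Pic_\cC[2]$ is finite and flat of order $2^{2g}$.
\end{lemma}
\begin{proof}
We may work over $B'$. Multiplication by $2$ is flat, so $K$ is flat and quasi-finite. On a geometric fibre a line bundle has a character in $\ZZ/2$ at each node, and all collections of characters occur. Twice its degree on a component is congruent modulo $2$ to the sum of the characters at the branches on that component. Since $JC$ is divisible, $K$ is an extension of $H_1(\Gamma(C),\ZZ/2)$ by $JC[2]$, where $\Gamma(C)$ is the dual graph. Thus every fibre has order $2^{2g}$.

By \cite[II.1.19]{DR} it remains to show that the zero section is closed. Consider a twisted curve over a discrete valuation ring with smooth generic fibre, and a line bundle $L$ with $L^2\cong\cO$ which is trivial on that fibre. After a finite extension, $L$ has a rational section with square $1$. This section has no zeros or poles, so it trivializes $L$.
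\end{proof}

\begin{definition}
A \emph{cover} is a pair $(\cC,H)$, where $H\subset K$ is a finite flat subgroup of order $2$. Let $G$ be the Cartier dual of $H$. A cover over a field is \emph{separable} if $G$ is \'etale, and \emph{inseparable} otherwise.
\end{definition}

Locally on the base, the rigidified Poincar\'e bundle gives an extension of $H$ by $\mathbb G_m$ over $\cC$. Its splittings form a $G$-torsor over $\cC$ which is non-trivial on every geometric fibre (cf.\ \cite[III.4]{Mi}). We write $\wC$ for the coarse space of this torsor. Inseparable covers occur only in characteristic $2$, with $G=\mu_2$ or $G=\alpha_2$.

By Lemma \ref{finite} the stack of covers is proper. The separable covers of smooth curves form an open substack $\mathcal R_g$, with coarse space $R_g$. We define $\overline{\mathcal R}_g$ as the normalization of the closure of $\mathcal R_g$ in the stack of covers over $\Lambda$, and $\oR$ as its coarse space. It is proper and normal of dimension $3g-3+\dim\Lambda$. Where $2$ is invertible it is the normalization of $\overline M_g$ in $R_g$, that is, Beauville's space. If $\Lambda$ has characteristic $2$, then $H$ is connected on $\mathcal R_g$ and hence on its closure, so $G=\mu_2$ does not occur.

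A \emph{chart} is a normal integral scheme $S$ of finite type over $\Lambda$, with a quasi-finite map to $\overline{\mathcal R}_g$ dominating a component. Pulling back to $B'$ and normalizing gives a chart through any point. We shall freely replace a chart by an \'etale neighbourhood or a finite cover.

On $\mathcal R_g$ the curve $\wC$ has an involution $\iota$. By \cite[Theorem A]{AC} the Prym scheme $j:P\hookrightarrow J\wC$ is an abelian scheme, and it has a principal polarization $\Xi$ with $j^*\Theta=2\Xi$. This defines the Prym map $R_g\to A_n$ over $\Lambda$. We write $q:J\wC\to P$ for the homomorphism with $jq=1-\iota$. Then $qj=2$.

\subsection{Geometric properties of inseparable covers}

By \cite{TO} there are, locally on the base, functions $a,b$ with $ab=2$ such that $G=\{y^2=ay\}$, with group law $y+y'-byy'$. The cover is inseparable exactly where $a=0$. In a chart this is a Cartier divisor.

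The same law makes $\{1-by\ne0\}$ a smooth group, and $G$ is the kernel of the isogeny $y\mapsto y^2-ay$ on it. Hence a $G$-torsor has, \'etale locally, an equation
\begin{equation}\label{local}
y^2-ay=f,\qquad 1+b^2f\ \text{a unit},
\end{equation}
and $\iota$ is given by $y\mapsto a-y$. Over a field the smooth group is $\mathbb G_m$ or $\mathbb G_a$, so such equations exist Zariski locally. The function $f$ is unique up to the substitutions
\begin{equation}\label{subst}
f\longmapsto \frac{f-h^2+ah}{(1-bh)^2},\qquad 1-bh\ \text{a unit}.
\end{equation}
These change the form
$$\omega=\frac{df}{1+b^2f}$$
by $a\,dh/(1-bh)$. So over $\{a=0\}$ the form $\omega$ is well defined on the smooth locus of $C$. For a smooth curve over an algebraically closed field, this identifies $\mu_2$-torsors with regular logarithmic differentials, and $\alpha_2$-torsors with regular exact differentials \cite[III.4.14]{Mi}. In particular $\omega\neq0$.

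We call a node \emph{ramified} if its character $H\to\ZZ/2$ is non-trivial. This property is locally constant along a family of nodes. Near an unramified node the torsor descends to $C$. Then $\omega$ is a K\"ahler differential, so it vanishes at the node as a section of the dualizing sheaf $\omega_C$. At a ramified node we have $G=\mu_2$, and in suitable coordinates $\wC\to C$ is
$$\{z_1z_2=\sigma\}\longrightarrow\{x_1x_2=\sigma^2\},\qquad x_i=z_i^2 .$$
There $b^2\omega=dx_1/x_1$ generates $\omega_C$.

Suppose that an inseparable cover over an algebraically closed field has only ramified nodes. Then $\omega$ is non-zero on every component. Derivatives are squares in characteristic $2$, so $\dv\omega=2D$, with $D$ of degree $n$ and supported in the smooth locus. The condition which will take the place of the dicing condition is the following.
\begin{itemize}
\item[$(\ddagger)$] The section $\omega$ of $\omega_C$ vanishes at no node, the divisor $D$ is reduced, and $h^0(C,\cO(D))=1$.
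\end{itemize}

\begin{lemma}\label{generic}
Fix $G=\mu_2$ or $G=\alpha_2$. In the stack of covers of smooth curves of characteristic $2$ with group $G$, condition $(\ddagger)$ holds on a dense open subset.
\end{lemma}
\begin{proof}
The condition spreads out, so it suffices to treat a geometric generic point of an irreducible component, defined over a field $k$. Let $p$ have multiplicity $m\ge1$ in $D$. Choose an affine neighbourhood $V$ of $p$ which contains no other point of $D$ and over which the torsor is $y^2=f$. Choose also a function $x$ on $V$ which is a parameter at $p$. Put
$$f_\epsilon=f+\epsilon x^{2m-1}.$$
The function $f$ is \'etale on $V\setminus p$. So the constant formal deformation of $V\setminus p$ over $k[[\epsilon]]$ has an automorphism $\theta\equiv{\rm id}\bmod\epsilon$ with $\theta^*f=f_\epsilon$. Use $\theta$ to glue the constant deformations of $V$ and $C\setminus p$. The torsor $y^2=f_\epsilon$ then glues to the constant torsor over $C\setminus p$. Grothendieck's existence theorem gives a cover over $k[[\epsilon]]$. Its differential $\omega_\epsilon$ equals $\omega$ away from $p$, and near $p$ it is a unit times $(f'+\epsilon x^{2m-2})\,dx$.

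We started at a generic point, so the number of distinct zeros and the number $h^0(D)$ are the same on both geometric fibres. If $m\ge2$, the zero at $p$ splits. Hence $D$ is reduced.

Now suppose that $\phi\in H^0(\cO(D))$ is non-constant, and take for $p$ one of its poles. On a geometric fibre, the kernel of $d$ on $H^0(\cO(2D))$ consists of the squares of the elements of $H^0(\cO(D))$. Its dimension is therefore constant in our family. The module $H^0(\cO(\dv\omega_\epsilon))$ is free and commutes with base change. It follows that $\phi^2$ lifts to an element $\Phi$ of this module with $d\Phi=0$.

Away from $p$ we can write $\Phi\equiv\phi^2+\epsilon\chi^2\bmod\epsilon^2$, where $\chi$ has at most simple poles on $D-p$ and no other poles outside $p$. Modulo $\epsilon^2$ the automorphism $\theta$ fixes all squares. Regularity of $\Phi\omega_\epsilon$ at $p$ thus implies that $\phi^2+\chi^2f'$ is regular at $p$. Hence $\chi$ has a pole of order exactly $2$ there. The differential $\phi\chi\omega$ then has a simple pole at $p$ and no other pole, contradicting the residue theorem.
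\end{proof}

\begin{lemma}\label{codim}
In a chart, consider the following sets of inseparable covers.
\begin{enumerate}
\item[\rm(i)] Those for which $C$ is singular or $(\ddagger)$ fails. This set has codimension at least $2$.
\item[\rm(ii)] Those for which $C$ is singular and its normalization has a non-ordinary component $N$, where in case $H=\alpha_2$ we require $H\to JN$ to be zero. This set has codimension at least $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a smooth curve $N$ of characteristic $2$ let $e(N)$ be the genus minus the $2$-rank. Let $e(C)$ be the sum of these numbers over the components of the normalization. In the moduli space of curves of any positive genus, the locus $e(N)\ge e$ has codimension $e$ or is empty. This is \cite[Theorem 2.3]{FG}, and is classical in genus $1$. So the stable curves with $\delta$ nodes and $e(C)=e$ form a set of dimension at most $3g-3-\delta-e$.

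A curve has finitely many covers with $G=\mu_2$. Since $\dim\operatorname{Hom}(\alpha_2,JN)\le e(N)$, its covers with $G=\alpha_2$ form a projective space of dimension at most $e-1$. The requirement in (ii) lowers this bound to $e-2$.

Together with Lemma \ref{generic}, this bounds the dimensions of the two sets by $3g-4$ and $3g-5$ for $G=\mu_2$, and by $3g-5$ and $3g-6$ for $G=\alpha_2$. The chart has dimension $3g-3+\dim\Lambda$, and $G=\mu_2$ occurs only for $\Lambda=\ZZ$.
\end{proof}

\begin{remark}\label{occur}
Every cover comes from a point of $\oR$ if $\Lambda=\ZZ$, and every cover with $H$ connected does so if $\Lambda$ has characteristic $2$. Indeed, separable covers deform with $\cC$, and covers with $H=\ZZ/2$ lift because $K$ is flat. In characteristic $2$, the connected subgroups of order $2$ correspond to the Frobenius-stable lines in $H^1(C,\cO_C)$. These are locally cut out by $g-1$ equations in a $\PP^{g-1}$-bundle over $B'$, so every component has dimension at least $3g-3$. By the count above, none is contained in the locus where $H=\alpha_2$ or $C$ is singular.
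\end{remark}

\section{General facts on degenerations}
\subsection{Limits along arcs}

Let $\overline A$ be any proper algebraic space over $\Lambda$ containing $A_n$ as an open subspace. Let $s$ be a geometric point of $\oR$ or of a chart. An \emph{arc} through $s$ is a map from $\Spec R$, where $R$ is a complete discrete valuation ring with algebraically closed residue field, which sends the closed point to $s$ and the generic point to a separable cover of a smooth curve. Along an arc the Prym varieties have a limit in $\overline A$. The next lemma is the argument used in \cite[Theorem 3.2]{ABH}.

\begin{lemma}\label{arcs}
The set $Z_s$ of limits along arcs through $s$ is closed and connected. The Prym map to $\overline A$ is regular at $s$ if and only if $Z_s$ is a point. It is regular at a point of a chart if and only if it is regular at the image of that point in $\oR$.
\end{lemma}
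\begin{proof}
The set $Z_s$ is the fibre over $s$ of the closure of the graph. The source is normal, so the first two claims follow from Zariski's main theorem. After strict henselization, a chart is finite and surjective over $\oR$. The same then holds for the closures of the graphs, so one of the two fibres is finite if and only if the other is.
\end{proof}

\subsection{Separable covers}\label{sep}

For a separable cover let $\Gamma$ be the dual graph of $\wC$, and put $X^-=\frac12(1-\iota)H_1(\Gamma,\ZZ)$. Every edge $e$ defines a coordinate function on $X^-$. If this function is non-zero, let $l_e$ be its positive multiple which maps $X^-$ onto $\ZZ$. The condition of \cite{ABH} is:
\begin{itemize}
\item[$(*)$] The hyperplanes $l_e=m$, for $m\in\ZZ$, form a dicing: the vertices of the decomposition which they define are exactly the points of $X^-$.
\end{itemize}

We use the toroidal extension criterion, which holds in every characteristic. Suppose that a semiabelian scheme over a regular base is principally polarized abelian outside a normal crossing divisor. Then its classifying map to $\Avor_n$ is regular at a point if and only if the cone spanned by the monodromy forms of the branches through that point lies in a single second Voronoi cone. See \cite[IV.5.7]{FC} for smooth fans and \cite[\S6]{La} for projective fans. The second Voronoi fan is projective by \cite{A}.

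\begin{proposition}\label{separable}
The Prym map to $\Avor_n$ is regular at a separable cover if and only if $(*)$ holds.
\end{proposition}
\begin{proof}
A separable cover deforms uniquely with $\cC$, so we may take $B'$ as a chart. Over $B'$ the Prym varieties extend to a semiabelian subgroup $P\subset J\wC$. If $2$ is invertible, take the identity component of the fixed scheme of $-\iota$, which is smooth. In residue characteristic $2$ the group $H=\mu_2$ lies in $JC$, so $\wC\to C$ is \'etale. The trace is then surjective on functions, hence on $H^1(\cO)$. Therefore the norm map is smooth (cf.\ \cite{Ci}), and we take the identity component of its kernel.

Generically $J\wC$ is isogenous to $JC\times P$, with $\iota$ acting as $(1,-1)$. So the toric part of $P$ at our point has character group $X^-$, and the monodromy forms of $P$ are, up to a positive factor, the restrictions of the Picard--Lefschetz forms of $\wC$. They span the cone $\sum_e\mathbb R_{\ge0}\,l_e^2$. This cone lies in one Voronoi cone exactly when the Delaunay decomposition of $\sum c_el_e^2$ is the same for all $c_e>0$. By \cite[Lemma 3.1]{ABH} this is equivalent to $(*)$.
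\end{proof}

\section{Degenerations to inseparable covers}

Let $E$ be the supersingular elliptic curve $\eta^2-\eta=\xi^3$ of characteristic $2$, with the parameter $z=\xi/\eta$ at the origin. We give $E^n$ the product polarization $\Theta_E$.

In \ref{curve} and \ref{abel} we fix an arc $\Spec R$ in a chart. We assume that its special cover is inseparable, that all its nodes are ramified, and that $D=p_1+\dots+p_n$ is reduced. Let $v$ be the valuation, $\mathfrak m$ the maximal ideal and $k$ the residue field. A subscript $0$ denotes the special fibre. We allow finite extensions of $R$. We have $0\ne a\in\mathfrak m$, and we choose $u\in R$ with
$$u^3=a.$$

\subsection{Degenerations of the covering curve}\label{curve}

In mixed characteristic the following description is of a well-known kind (cf.\ \cite{R,S}). We give a proof because we need the exact constants, in both mixed and equal characteristic.

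\begin{lemma}\label{model}
There is an $\iota$-equivariant modification $Y\to\wC$, centred above the $p_i$, such that $Y$ is semistable, $Y_0=C'\cup E_1\cup\dots\cup E_n$, and:
\begin{enumerate}
\item[\rm(i)] $C'$ is the normalization of $\wC_0$ above $D$, and squaring is an isomorphism $\cO_{C'}\cong\cO_{C_0}$. If $D'=\sum p_i'$ is the reduced preimage of $D$, then $h^0(\cO(D'))=h^0(\cO(D))$.
\item[\rm(ii)] $E_i$ is a copy of $E$ whose origin is attached to $p_i'$. The involution is trivial on $C'$ and is $-1$ on $E_i$.
\item[\rm(iii)] The complete local ring of $Y$ at $p_i'$ is $R[[t,z]]/(tz-u)$, where $z$ restricts to the given parameter on $E_i$. The square of $t|_{C'}$ is a parameter $x_i$ of $C_0$ at $p_i$, and $\omega=(x_i^2+\cdots)\,dx_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $p_i$ write the torsor as in (\ref{local}), with $f\in R[[x]]$. We look for $x_0\in\mathfrak m$ and $h=h_0+h_1(x-x_0)$ such that $(x-x_0)^3$ divides $f-h^2+ah$. With $f^{[2]}$ the second Hasse derivative, the equations are
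$$h_0^2-ah_0=f(x_0),\qquad h_1^2=f^{[2]}(x_0),\qquad (2h_0-a)h_1=f'(x_0).$$
The first two define a free algebra of rank $4$ over $R[[x_0]]$. Modulo $\mathfrak m$ the third is a unit times $x_0^2$. Thus the solutions form a finite flat $R$-scheme of rank $8$, which has a point after a finite extension. Moreover $(1-bh_0)^2=1+b^2f(x_0)$ is a unit.

After the substitution (\ref{subst}), the function $f$ is divisible by $(x-x_0)^3$. The quotient is a unit, since $\omega$ has a zero of order exactly $2$. Extracting a cube root of this unit and changing the coordinate, we obtain the equation
$$y^2-u^3y=x^3 .$$

Let $W$ be the projective cubic over $R$ with this equation. Let $\mathcal E$ be the smooth cubic $\eta^2-\eta=\xi^3$ over $R$. The formulas $x=u^2\xi$, $y=u^3\eta$ identify their generic fibres, and turn $\iota$ into $\eta\mapsto1-\eta$, which is $-1$. Near the origin $\xi=z^{-2}\kappa$ and $\eta=z^{-3}\kappa$, with $\kappa\equiv1\bmod z$. Blow up the ideal $(z,u)$ on $\mathcal E$ and put $t=u/z$. Then $x=t^2\kappa$ and $y=t^3\kappa$. So the blow-up maps to $W$, contracting $E$ to the cusp, and its exceptional line normalizes $W_0$. This map is the blow-up of an ideal supported at the cusp, and can therefore be transferred to $\wC$. Doing this at every $p_i$ gives $Y$.

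Away from these points, $\wC_0$ is given by $y^2=f$ with $df\neq0$ or by the local form at a ramified node. All the assertions now follow from the local equations.
\end{proof}

\subsection{Degenerations of the Abel--Prym map}\label{abel}

\begin{proposition}\label{isogeny}
The Prym variety of the generic fibre extends to an abelian scheme $P$ over $R$. On $JY_0=JC'\times E^n$, the homomorphism $q_0$ is zero on $JC'$ and restricts to an isogeny $\rho:E^n\to P_0$ of degree $2^n$ with $\rho^*\Xi=2\Theta_E$.
\end{proposition}
\begin{proof}
The groups $JY_0$ and $JC_0$ have the same toric rank, and generically $JY$ is isogenous to $JC\times P$. Hence $P$ has good reduction. The maps $j$ and $q$ extend by the N\'eron property.

We have $q_0j_0=2$, and $j_0q_0=(0,2)$ by Lemma \ref{model}(ii). So $q_0$ kills $JC'$, the map $j_0$ is an isogeny onto $E^n$, and $j_0\rho=2$. On the abelian part of $JY_0$ the polarization $\Theta$ specializes to the product of the principal polarizations of the components. Thus $j_0^*\Theta_E=2\Xi$. Pulling back by $\rho$ gives $\rho^*\Xi=2\Theta_E$, and this also gives the degree.
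\end{proof}

Choose a section $o$ of the smooth locus of $\wC$. The Abel--Prym map $\psi(p)=q(p-o)$ extends to a morphism $\psi:Y\to P$. Indeed, it extends to the minimal resolution of $Y$ \cite[8.4, Corollary 6]{BLR}, and it contracts the exceptional curves, which are rational. On each component of $Y_0$ it is a translate of the Abel map followed by $q_0$. As $C'$ is connected and meets $o$, we get
$$\psi(C')=0,\qquad \psi|_{E_i}=\rho|_{E_i}.$$

\begin{lemma}\label{key}
Let $w$ be a function on $P$, defined near the origin of $P_0$ and vanishing on the zero section. Write $\psi^*w|_{E_i}=\beta_{i1}z+\beta_{i2}z^2+\cdots$.
\begin{enumerate}
\item[\rm(i)] The function $\psi^*w/u$ is regular along $C'\setminus D'$. It restricts to an element of $H^0(\cO(D'))$ with polar part $\beta_{i1}t^{-1}$ at $p_i'$.
\item[\rm(ii)] Suppose that $h^0(\cO(D))=1$. Then all $\beta_{i1}$ vanish, and $\psi^*w/u^2$ is regular along $C'\setminus D'$. It restricts to an element of $H^0(\cO(2D'))$ whose coefficient of $t^{-2}$ at $p_i'$ is $\beta_{i2}$.
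\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\psi^*w\ne0$. This function is regular near $C'$. Choose $c\in R$ whose valuation is its least order of vanishing along a component of $C'$. Since $Y$ is normal, $\psi^*w/c$ is regular along $C'\setminus D'$. Its restriction $\gamma$ is non-zero and vanishes at $o$, so it is not constant.

At $p_i'$ the relation $z=u/t$ gives
$$\psi^*w=\sum_{m\ge0}A_mt^m+\sum_{m\ge1}B_mu^mt^{-m},$$
where $A_m,B_m\in R$ and $B_m$ reduces to $\beta_{im}$. All coefficients of this Laurent series are divisible by $c$. Dividing by $c$ and reducing gives the expansion of $\gamma$. Hence the poles of $\gamma$ have order at most $v(c)/v(u)$.

Since $\gamma$ has a pole, $v(c)\ge v(u)$. If $h^0(\cO(D))=1$, it has a pole of order at least $2$, so $v(c)\ge2v(u)$. In that case $u^2$ divides $B_1u$, so $\beta_{i1}=0$. The polar parts are read off from the same expansion.
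\end{proof}

\begin{corollary}\label{sufficient}
At an inseparable cover satisfying $(\ddagger)$, the Prym map to $\overline A$ is regular, with value $(E^n,\Theta_E)$.
\end{corollary}
\begin{proof}
For any arc, Lemma \ref{key}(ii) gives $d\rho=0$. Thus $\rho=\beta\circ{\rm Fr}$, where ${\rm Fr}$ is the Frobenius endomorphism of $E^n$. Since ${\rm Fr}$ has degree $2^n$ and ${\rm Fr}^*\Theta_E=2\Theta_E$, the map $\beta:E^n\to P_0$ is an isomorphism of polarized abelian varieties. Now apply Lemma \ref{arcs}.
\end{proof}

Note for later use that $\beta_{i2}$ is the coefficient of $z$ in $\beta^*w|_{E_i}$.

\subsection{The indeterminacy locus}

We turn to the converse. Let $s$ be an inseparable point of a chart $S$ at which the Prym map to $\overline A$ is regular. By Lemma \ref{codim}(i), condition $(\ddagger)$ holds at every generic point of the divisor $\{a=0\}$. By Corollary \ref{sufficient} and continuity, we may therefore shrink $S$ so that
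\begin{equation}\label{shrink}
\text{the Prym map sends $S$ into $A_n$ and $\{a=0\}$ to the point $[E^n]$.}
\end{equation}

\begin{proposition}\label{nodes}
All nodes of the cover at $s$ are ramified.
\end{proposition}
\begin{proof}
Suppose that $Q$ is an unramified node. Let $T$ be an irreducible component through $s$ of the divisor on which $Q$ persists, and let $\zeta$ be its geometric generic point. By Lemma \ref{codim}(i) the cover at $\zeta$ is separable. So $S\to\overline M_g$ is quasi-finite at $\zeta$, and $T$ dominates a boundary divisor. Hence $Q$ is the only node of $C_\zeta$, and $\wC_\zeta\to C_\zeta$ is \'etale.

By (\ref{shrink}) the semiabelian variety $P_\zeta$ of \ref{sep} is abelian. So the two dual graphs have the same first Betti number. The graph of $\wC_\zeta$ has one more edge, and hence one more vertex. This means that the cover splits over a component $N$ of the normalization of $C_\zeta$. The genus of $N$ is positive, and $JN$ is an isogeny factor of $P_\zeta$.

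Let $s'\in T\cap\{a=0\}$, and specialize $\zeta$ to $s'$ over a discrete valuation ring. The curve $N$ extends to a connected component of the partial normalization of $C$ along $Q$. Since $P_\zeta$ has reduction $E^n$, the Jacobian $JN_{s'}$ is a non-zero supersingular abelian variety. If $H_{s'}=\alpha_2$, then $H$ lies in $JC$ over the valuation ring. In that case $H\to JN$ is zero, because it is zero on the generic fibre.

Thus $T\cap\{a=0\}$ lies in the set of Lemma \ref{codim}(ii), and has codimension at least $3$. But it contains $s$ and is cut out on the divisor $T$ by one equation. This is a contradiction.
\end{proof}

For the other two parts of $(\ddagger)$ we show that the functions of Lemma \ref{key}(ii) stay bounded as the cover approaches $s$.

\begin{proposition}\label{necessary}
The cover at $s$ satisfies $(\ddagger)$.
\end{proposition}
\begin{proof}
Replace $S$ by a finite cover on which $a=u^3$ and the $3$-torsion of the generic Prym variety is rational. By (\ref{shrink}) and normality, $S$ maps to the fine moduli space with level $3$ structure. So the Prym variety extends to an abelian scheme $P$ over $S$.

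After \'etale localization, choose generators $w_1,\dots,w_n$ of the ideal of the zero section of $P$ near that section. Choose also sections $o_1,o_2,\dots$ of the smooth locus of $\wC$, one through each component of $\wC_s$, with local equations $\tau_\nu$. Let $\psi_\nu$ be the Abel--Prym map of the generic fibre based at $o_\nu$.

\emph{Step 1. The expansion of $\psi_\nu^*w_l/u^2$ along $o_\nu$ lies in $\cO_S[[\tau_\nu]]$.} Its coefficients are rational functions on the normal scheme $S$, so it suffices to check this in codimension one. Where $a\ne0$, the function $u$ is a unit and $\psi_\nu$ extends along $o_\nu$ by the N\'eron property. At the generic points of $\{a=0\}$ condition $(\ddagger)$ holds, and we apply Lemma \ref{key}(ii).

\emph{Step 2. Functions on the generic inseparable cover.} Let $Z$ be a component of $\{a=0\}$ through $s$. We may assume that $s$ is not its generic point. Over the geometric generic point of $Z$, restrict $\psi_\nu^*w_l/u^2$ to $C'$ and take the square. By Lemmas \ref{model} and \ref{key} this gives a function
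$$\phi_{l\nu}\in H^0(C,\cO(2D)),\qquad \phi_{l\nu}=M_{il}\,x_i^{-2}+\cdots\ \text{ at }p_i,$$
which vanishes at the image of $o_\nu$. Here $M_{il}$ is the square of the coefficient of $z$ in $\beta^*w_l|_{E_i}$, so it does not depend on $\nu$. Since $h^0(\cO(D))=1$, the differences $\phi_{l\nu}-\phi_{l1}$ are constants.

The points $p_i$, the leading terms of the $x_i$, the isomorphism $\beta$ and the functions $\phi_{l\nu}$ are defined over a finite extension $F$ of the function field of $Z$. Let $O$ be a discrete valuation ring of $F$ dominating $\cO_{Z,s}$. The isomorphism $\beta$ extends to an isomorphism of abelian schemes $E^n_O\cong P_O$. Hence $M\in{\rm GL}_n(O)$. By Proposition \ref{nodes}, the divisor of $\omega$ on $C_O$ is flat over $O$ and lies in the smooth locus. So the $p_i$ extend to sections of the smooth locus, and $\dv\omega=2D$ with $D=\sum p_i$ holds over $O$.

\emph{Step 3. The function $\phi=\phi_{l1}$ lies in $H^0(C_O,\cO(2D))$.} If not, there is an element $c$ of the maximal ideal such that $c\phi$ lies in this module and has non-zero reduction. Up to an additive constant, $c\phi$ equals $c\phi_{l\nu}$. By Step 1 the expansion of $c\phi_{l\nu}$ along $o_\nu$ reduces to zero. So the reduction of $c\phi$ is constant on every component of the special fibre. It is regular at the nodes and vanishes at the image of $o_1$. Hence it is zero, a contradiction.

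\emph{Step 4. Conclusion.} Applying $M^{-1}$, we obtain functions
$$\phi_i\in H^0(C_O,\cO(D+p_i))$$
with $\phi_i=x_i^{-2}+\cdots$ at $p_i$ on the generic fibre. Let $x$ be a local equation of the section $p_i$ over $O$, and let $h$ be a local equation of $D-p_i$. Near the closed point of $p_i$ we have
$$\omega=x^2h^2\varepsilon\,dx,\qquad \phi_i=\frac{r}{x^2h},$$
with $\varepsilon$ and $r$ regular. Write $x_i=\lambda x+\cdots$ with $\lambda\in F^*$. Comparison with $\omega=(x_i^2+\cdots)\,dx_i$ gives $\lambda^3=h(0)^2\varepsilon(0)$. Comparison with $\phi_i=x_i^{-2}+\cdots$ gives $\lambda^{-2}=r(0)/h(0)$. Eliminating $\lambda$, we find
$$r(0)^3\,h(0)\,\varepsilon(0)^2=1 .$$
All three factors lie in $O$, so they are units.

Since $h(0)$ is a unit, $p_i$ does not meet $D-p_i$. Thus $D_s$ is reduced. Since $r(0)$ is a unit, the reduction of $\phi_i$ has a double pole at $p_i$, while its other poles are at most simple. Therefore $H^0(\cO(D_s))$ has codimension $n$ in $H^0(\cO(2D_s))\cong H^0(\omega_{C_s})$. The latter space has dimension $n+1$, so $h^0(\cO(D_s))=1$.
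\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $g\ge2$, and let $\Lambda$ be $\ZZ$ or an algebraically closed field of any characteristic. For a geometric point $s$ of $\oR$ the following are equivalent:
\begin{enumerate}
\item The Prym map extends near $s$ to a morphism to $\Avor_{g-1}$.
\item The limit of the Prym varieties is the same along all arcs through $s$.
\item The cover at $s$ is separable and satisfies $(*)$, or it is inseparable and satisfies $(\ddagger)$.
\end{enumerate}
At an inseparable cover the equivalence holds for every compactification $\overline A$ of $A_{g-1}$, and the limit, when it is unique, is $E^{g-1}$ with the product polarization.
\end{theorem}
\begin{proof}
The first two statements are equivalent by Lemma \ref{arcs}, which also allows us to work in a chart. Separable covers are treated in Proposition \ref{separable}. Inseparable covers are treated in Corollary \ref{sufficient} and Proposition \ref{necessary}.
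\end{proof}

\begin{corollary}
If $2$ is not invertible in $\Lambda$, the inseparable points of indeterminacy form a non-empty closed subset of pure codimension $2$ in $\oR$.
\end{corollary}
\begin{proof}
By Remark \ref{occur} there are points with $C$ singular and $H=\alpha_2$. Their nodes are unramified, so the set is non-empty. Its codimension is at least $2$ by Lemma \ref{codim}.

At a point with an unramified node, the set contains $T\cap\{a=0\}$, with $T$ as in Proposition \ref{nodes}. At any other point, pass to a finite normal cover of a component of $\{a=0\}$ on which $D$ is a sum of sections. There $(\ddagger)$ fails exactly where two sections meet, or where the map $H^0(\cO(2D))/\langle1\rangle\to H^0(\cO(2D)|_D)$ of rank $n$ bundles has determinant zero. Locally this is one equation.
\end{proof}

\begin{remark}
Restricting a rational map to a divisor can make its indeterminacy locus smaller. So the theorem in characteristic $2$ is not a formal consequence of the theorem over $\ZZ$. The two statements together show that no such drop occurs here.
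\end{remark}

\begin{remark}
One may prefer to compactify $R_g$ by the normalization $\oR'$ of $\overline M_g$ in $R_g$. The proper birational map $\oR\to\oR'$ contracts only positive-dimensional families of subgroups $\alpha_2\subset JC$. If such a subgroup satisfies $(\ddagger)$, then $C$ is smooth, and its regular exact differentials are the forms $\phi^2\omega$ with $\phi\in H^0(\cO(D))$. The subgroup is then unique. Hence $\oR\to\oR'$ identifies the two domains of definition of the Prym map, and Theorem \ref{main} also determines the indeterminacy locus on $\oR'$.
\end{remark}

\section{Examples}

All curves below are defined over an algebraically closed field $k$ of characteristic $2$. A non-zero regular exact differential defines a cover with $G=\alpha_2$. By Remark \ref{occur} this cover occurs in $\oR$, both over $\ZZ$ and over $k$.

\subsection{Covers with a unique limit}

For a smooth curve of genus $2$ the divisor $D$ is a point, so $(\ddagger)$ always holds. For arbitrary $g$ take distinct $c_1,\dots,c_n\in k$ and
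$$C:\ y^2+y=x^3+\sum_{i=1}^n\frac1{x-c_i},\qquad\omega=dx .$$
Then $D$ is the sum of the $n$ points above the $c_i$. The regular differentials are $r(x)\,dx/\prod(x-c_i)$ with $\deg r\le n$, and only the multiples of $dx$ vanish on $D$. Hence $(\ddagger)$ holds.

\subsection{Indeterminacy at smooth curves}\label{bad}

Let $g\ge3$, and let $C$ be the curve $y^2+y=x^{2g+1}$. Take $\omega=h(x)^2dx$, where $h\neq0$ and $2\deg h\le g-1$. Then
$$D=\dv_0(h)+(g-1-2\deg h)\,\infty,\qquad h^0(\cO(D))=\Big\lfloor\frac{g+1}2\Big\rfloor\ge2 .$$
So the Prym map is not regular at any of these covers, whichever compactification of $A_{g-1}$ is used.

If $h$ is separable of degree $\lfloor(g-1)/2\rfloor$, then $D$ is reduced. By Lemma \ref{model} the stable limit of $\wC$ is then independent of the arc. By Proposition \ref{isogeny} every limit of Prym varieties is abelian, so its cell decomposition is trivial. In \cite[Theorem 3.2]{ABH}, regularity is also equivalent to uniqueness of the cell decomposition. This example shows that that equivalence fails at the prime $2$.

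\subsection{A pencil of limits}

We do not describe $Z_s$ at every point of indeterminacy, but we can do so in the following case. It includes the last example for $g=3$ and $g=4$.

\begin{proposition}
Suppose that the cover at $s$ is inseparable, that all its nodes are ramified, that $D$ is reduced and that $h^0(\cO(D))=2$. Then the limits at $s$ are exactly the members of a non-constant family $E^n/N_\lambda$, $\lambda\in\PP^1$, of principally polarized abelian varieties.
\end{proposition}
\begin{proof}
The leading terms of the parameters $x_i$ are determined by $\omega$ up to cube roots of unity. We fix them once for all arcs. The polar coefficients of the elements of $H^0(\cO(D'))$ then form a line $L$ in $k^n=T_0^*E^n$. Let $N'\subset\ker{\rm Fr}=\alpha_2^n$ be the subgroup of order $2^{n-1}$ whose Lie algebra is the annihilator of $L$.

For any arc, $N=\ker\rho$ contains $N'$ by Lemma \ref{key}(i). By Proposition \ref{isogeny}, $N$ is maximal isotropic in $E^n[2]$ and determines the polarized limit. Thus $N/N'$ is a copy of $\alpha_2$ in the group $N'^\perp/N'$ of order $4$. Such subgroups are parametrized by a point or by $\PP^1$.

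By Theorem \ref{main} and Lemma \ref{arcs}, the set $Z_s$ is closed of positive dimension. So the parameter space is $\PP^1$, and the subgroups $N_\lambda$ which come from arcs are dense in it. The polarization $2\Theta_E$ descends to a principal polarization for these, and hence for all $\lambda$. Finally, $Z_s$ is a closed subset of positive dimension in the image of $\PP^1$, so it is the whole image.
\end{proof}

These are families of the kind introduced by Moret-Bailly \cite{MB}. For abelian surfaces in characteristic $2$ see also \cite{BH}.

\end{document}
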